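\documentclass[aps,pra,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Exact forecast of the tipping point in strongly interacting Rydberg atoms\\ from a single stable state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A warning of collapse is most useful if it says where the collapse will occur and how far that statement can be trusted. In Rydberg vapors the tipping point is preceded by a bend in the variance of a microwave-driven signal, but the bend does not locate the transition. Here we consider the mean-field model of such a vapor, with an arbitrary unknown Doppler profile and an interaction shift of unknown strength. We show that the linear response at one stable operating point fixes the tipping point exactly: the steady state at higher intensity is an explicit function of the present response at a complex frequency. The forecast error is proportional to the measurement error at any finite distance from the transition, and the resulting alarm never fires for a vapor that has no tipping point. We prove that this rate is optimal and that no analysis of an intensity ramp at fixed modulation frequency attains it. The results are analytic. They replace a qualitative precursor by a prediction with an error bound.
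\end{abstract}
\maketitle

Many driven systems switch abruptly when a control parameter passes a fold of their steady state. Slow recovery and growing fluctuations often precede the switch \cite{wissel,scheffer}, as do changes in the response to periodic forcing \cite{williamson}. Saying where the switch will occur is harder. Existing methods extrapolate recovery rates \cite{lim}, fit near-critical scaling laws \cite{ditlevsen,masuda}, or train a reservoir computer \cite{li}. Certified bounds on folds were obtained recently for mechanical structures, using tests that approach the fold or analytic extrapolation from a distant window \cite{lone}. Extrapolation has an intrinsic cost: for a general analytic function, a data error $\varepsilon$ becomes an error $\varepsilon^\theta$ with $\theta<1$ outside the measured window \cite{demanet,grabovsky}. Closest in spirit to our work, the cusps of a linear network with one cubic spring have been predicted from its linear response, at leading order in harmonic balance \cite{sarkar}.

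Rydberg gases are a controllable setting for this problem. Interactions shift and broaden the excitation line and make the gas bistable \cite{lee,carr,marcuzzi,demelo}. The Doppler-averaged equation of state and dynamic response can be calculated when the velocity distribution and interaction are given \cite{weichman}. Zhang \emph{et al.} \cite{zhang} observed an early warning in a thermal vapor by ramping the probe intensity under a dual-tone microwave (MW) field. Shortly before the jump, the variance of the transmission departed from linear growth. That signal gives neither the critical intensity nor an error bound.

Here we obtain both, within the two-level mean-field model of Ref.~\cite{zhang} extended to an arbitrary unknown inhomogeneous broadening. We hold the intensity fixed and sweep the modulation frequency. Three weak drives then give the exact stability margin, the interaction strength, and the whole steady-state curve at higher intensity, including its fold. Passing from the data to the forecast is an average with a positive weight, so the cost of extrapolation is avoided. We also prove that a fixed-frequency ramp cannot avoid it. All proofs are in the Supplemental Material.

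\textbf{Forecasting model.}
After the intermediate level is eliminated, the lasers couple $|g\rangle$ to $|r\rangle$ with Rabi frequency $\Omega$. The control parameter $J=\Omega^2$ is proportional to the probe intensity. An atom with Doppler shift $v$ has population difference $u=1-2p$, where $p$ is its Rydberg population, and coherence $q$. They obey
\begin{equation}
\dot q=-(\gamma+iy)q+\Omega u,\qquad \dot u=\Gamma(1-u)-\Omega\re q,
\label{bloch}
\end{equation}
with $y=x-v$. The atoms are coupled through $n=\int p\,d\mu(v)$:
\begin{equation}
x=\Delta-S(n),\quad \Gamma=\Gamma_r+L(n),\quad \gamma=\Gamma/2+\gamma_\phi .
\end{equation}
Here $\Gamma_r>0$, $\gamma_\phi\ge0$, and the interaction shift is $S=Vn^\beta$ with $\beta>0$. The interaction-induced loss $L\ge0$ is nondecreasing and analytic for $n>0$. Reference~\cite{zhang} takes $\beta=1$ and a cubic $L$. The line shape $\mu$ is any finite positive measure, of total weight $|\mu|$.

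We treat $\mu$, $\Delta$ and $V$ as unknown, and $\Omega$, $\beta$, $\gamma_\phi$ and $\Gamma(n)$ as calibrated. For a power law $L$, the free decay $\dot n=-\Gamma(n)n$ fixes $\Gamma(n)$. The observable is $n$, which is related to the absorption by $(\Omega/2)\int\re q\,d\mu=\dot n+\Gamma n$. An unknown detector gain only changes the unit of $n$.

With the power broadening $b=J\gamma/\Gamma$ and the linewidth $w=\sqrt{\gamma^2+b}$, the steady states satisfy
\begin{equation}
n=\Phi(J,n)\equiv\frac b2\int\frac{d\mu(v)}{[x(n)-v]^2+w^2}.
\label{steady}
\end{equation}
At fixed $n$, $\Phi$ increases with $J$ from $0$ to $|\mu|/2$. The steady states therefore form one analytic curve $J=\cJ(n)$, which diverges as $n\to|\mu|/2$. Let the vapor sit at a stable operating point $(J_0,n_0)$. Its \emph{tipping point} $J_c=\cJ(n_c)$ is the first local maximum of $\cJ$ beyond $n_0$. If there is no such maximum, the branch never folds.

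\textbf{Warning signal under three weak drives.}
We apply three small modulations, one at a time:
\begin{enumerate}
\item a level shift, $\Delta\to\Delta+\xi(t)$, such as the Stark shift of a far-detuned dual-tone MW field;
\item an amplitude modulation, $\Omega\to\Omega[1+a(t)]$;
\item a modulated loss, $\Gamma\to\Gamma+\ell(t)$ and $\gamma\to\gamma+\ell(t)/2$, such as that of a depumping beam.
\end{enumerate}
Let $\chi_j(s)$, $j=\xi,a,\ell$, be the response of $n$ to a drive proportional to $e^{st}$. Lock-in detection at beat frequency $\omega$ measures $\chi_j(i\omega)$. If $P_j$ is the response with the mean field frozen, then
\begin{equation}
\chi_j=P_j/R,\qquad R=1+S'P_\xi-L'P_\ell .
\label{loop}
\end{equation}
The function $R(s)$ is the return difference of feedback theory \cite{bode}. Its zeros with $\re s\ge0$ are the marginal and unstable collective modes, so a state is stable when there are none. Write $\gamma_s=\gamma+s$, $\Gamma_s=\Gamma+s$, and
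\begin{equation}
Z=s+\frac{\Omega^2}{\Gamma_s},\qquad
A=\frac12-\frac{\Omega^2(2\gamma-\Gamma)}{2\Gamma\Gamma_s(2\gamma+s)} .
\end{equation}

\emph{Result 1. At every stable state, for every $\mu$ and for any differentiable $S$ and $L$,}
\begin{equation}
R(s)=\frac{n}{A(s)\chi_a(s)-Z(s)\chi_\ell(s)},\qquad \re s\ge0 .
\label{margin}
\end{equation}

The stability margin can thus be measured without knowing the line shape or the interaction. It equals one in a noninteracting gas, however strong the saturation. Differentiating Eq.~\eqref{steady} gives $R(0)=1-\partial_n\Phi=\cJ'\partial_J\Phi$. Hence $R(0)$ vanishes exactly where $\cJ'$ does, and $R(0)^2$ falls linearly in $J_c-J$ near a nondegenerate fold.

Once $R$ is known, so are the $P_j=R\chi_j$. The interaction strength follows from Eq.~\eqref{loop}:
\begin{equation}
\beta Vn^{\beta-1}=\frac{R(s_1)-1+L'P_\ell(s_1)}{P_\xi(s_1)},
\label{calib}
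\end{equation}
at any $s_1$ with $P_\xi(s_1)\ne0$. We assume that such an $s_1$ exists. This excludes only a line that is exactly symmetric about the operating detuning.

\textbf{Tipping point from a single operating point.}
A subscript $0$ marks values at the operating point, where all responses and the functions $A$, $Z$, $\gamma_s$ and $\Gamma_s$ are now evaluated. An atom modulated at frequency $s$ has the complex linewidth
\begin{equation}
W(s)=\sqrt{\gamma_s Z(s)},\qquad \re W>0,\qquad W(0)=w_0 .
\end{equation}
A future steady state has a larger linewidth and a shifted line center. We combine them into
\begin{equation}
\zeta(J,n)=w(J,n)-iV(n^\beta-n_0^\beta).
\end{equation}
The idea is to choose $s$ so that $W(s)=\zeta$. For weak drive, $s\simeq\zeta-\gamma_0$. The real part of $s$ then imitates the future broadening, and its imaginary part imitates the future interaction shift.

We impose two conditions on the operating point:
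\begin{align}
&\Omega_0^2(\Gamma_0-\gamma_0)(\Gamma_0+3\gamma_0)\le4\gamma_0^3\Gamma_0,\label{c1}\\
&L\equiv0\quad\text{or}\quad\Omega_0^2(2\gamma_0-\Gamma_0)\le2\gamma_0\Gamma_0^2 .\label{c2}
\end{align}
Both hold if $\Omega_0^2\le0.4\,\Gamma_0^2$. Both also hold at any drive if $\gamma_0\ge\Gamma_0$ and $L\equiv0$. They do not restrict the future intensity.

\emph{Result 2. For every $J\ge J_0$ and $n\ge n_0$, the cubic equation $W(s)^2=\zeta(J,n)^2$ has a root with $\re s\ge0$, which is unique if $J>J_0$. At this root,}
\begin{align}
\Phi(J,n)&=\frac{b}{b_0}\Big\{n_0+\frac1w\re\big[(w_0^2-\zeta^2)M\big]\Big\},\label{forecast}\\
M&=\zeta\,\frac{n_0-KR\chi_a}{\gamma_sZ}+iKR\chi_\xi,\label{M}
\end{align}
\emph{where $K=\gamma_0\Gamma_s/[\Gamma_0(2\gamma_0+s)]$.}

The line shape and the detuning have dropped out. Solving $\Phi(J,n)=n$ gives the steady-state curve for all $J\ge J_0$. It shows whether the vapor will tip, at which intensity, and which steady states are available after the jump. No expansion about the fold is involved.

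The sign of $\re s$ is essential. A stable response is bounded and analytic in the right half-plane, so for $\sigma>0$
\begin{equation}
\chi_j(\sigma+i\tau)=\frac1\pi\int_{-\infty}^\infty\frac{\sigma\,\chi_j(i\omega)\,d\omega}{\sigma^2+(\omega-\tau)^2}.
\label{poisson}
\end{equation}
The weight is positive and integrates to one, so this step does not amplify errors. Synthesizing complex frequencies from real-frequency data is known in optics \cite{guan}. Here it gives access to a nonlinear steady state that the vapor has not visited.

\textbf{Forecast error versus measurement error.}
Measure frequencies in units of $\Gamma_0$ and the signal in units of $n_0$. Fix a forecast window $J_0\le J\le J_1$, $n_0\le n\le n_1$, and cut $\cJ$ off at $J_0$ and $J_1$. Insert the measured spectra into Eqs.~\eqref{poisson}, \eqref{margin}, the real part of \eqref{calib}, and \eqref{forecast}, and call the outcome $\tilde\Phi$. The forecast curve is
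\begin{equation}
\tilde\cJ(n)=\inf\{J\in[J_0,J_1]:\tilde\Phi(J,n)\ge n\},
\end{equation}
with $\tilde\cJ=J_1$ if the set is empty.

\emph{Result 3. Let the three spectra have errors of at most $\varepsilon$ at every beat frequency. There are constants $C$ and $\varepsilon_0$ such that, for $\varepsilon\le\varepsilon_0$,}
\begin{equation}
|\tilde\cJ(n)-\cJ(n)|\le\eta\equiv C\varepsilon,\qquad n_0\le n\le n_1 .
\label{bound}
\end{equation}
\emph{The constants depend only on the window, the calibrated quantities, $s_1$, an upper bound on $|V|$, and a lower bound on $|P_\xi(s_1)|$. Raise an alarm where $\tilde\cJ$ first falls more than $2\eta$ below its running maximum. Then:}

\emph{(a) A vapor without a tipping point never triggers the alarm.}

\emph{(b) Suppose that $J_c\le J_1$ and that, inside the window, $\cJ$ falls more than $4\eta$ below $J_c$ before it first exceeds $J_c$. Then the alarm is raised, and the running maximum at the alarm is within $\eta$ of $J_c$.}

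\emph{(c) The return difference of a future state is recovered with error $O(\varepsilon)$ on every compact set of $(J,n,s)$ in the window with $J>J_0$, $\re s\ge0$ and $\re s>w_0-\gamma(n)$.}

The bound holds for line shapes of any roughness. It does not require the operating point to be near the fold or the fold to be nondegenerate. The linear rate is optimal, since a change of $V$ by $\varepsilon$ can move the spectra by $O(\varepsilon)$ and $J_c$ by an amount of order $\varepsilon$.

Part (c) matters because a Doppler-broadened vapor can start to oscillate \cite{wadenpfuhl}, and this may happen before the fold. Since $w_0-\gamma(n)\le\Omega_0^2/2\Gamma_0$, any simple unstable mode that grows faster than $\Omega_0^2/2\Gamma_0$ is located to $O(\varepsilon)$ by Rouch\'e's theorem. For a weak operating point this threshold is small.

The proof uses Eq.~\eqref{poisson} only for bounded $s$. Because $\chi_j(i\omega)=O(1/\omega)$, beat frequencies up to order $\varepsilon^{-1/2}$ are sufficient.

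\textbf{Warning signals at fixed beat frequency.}
We now compare this with a ramp of the intensity. For a weak drive at frequency $\omega$, the variance of $n$ is proportional to $|\chi_j(i\omega)|^2$. A bend in this quantity does not by itself imply tipping. For one velocity class with $V=L=0$ and a slow level shift, the variance is proportional to $b^2/(y^2+\gamma^2+b)^4$. It rises, bends and falls, although there is no fold. The next result limits every other way of analyzing such a ramp.

\emph{Result 4. Let $L\equiv0$ and $\gamma\ge\Gamma$, and let $\mu$ have a density of at least $c_0/(1+v^2)$ for some $c_0>0$. Let the vapor be stable for $J_0\le J\le J_1<J_c$, with $\cJ'>0$ on $[n_0,n_c)$ and $\cJ''(n_c)<0$. Record $n$ and all three $\chi_j(i\omega)$ along this entire ramp, for $\omega$ in any fixed bounded set. Then there are $c>0$ and $\theta\in(0,1)$ with the following property. For every small $\varepsilon$, another line shape reproduces the record to within $\varepsilon$ and tips at an intensity of at least $J_c+c\,\varepsilon^\theta$. For a single beat frequency, $\theta$ can be taken arbitrarily small if the ramp is short enough.}

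Any estimator must therefore err by at least $c\,\varepsilon^\theta/2$ on one of the two vapors, even when $V$ and $\Delta$ are known. An arbitrarily weak broad background is enough to meet the condition on $\mu$. Results 3 and 4 together show that a frequency sweep at one intensity is asymptotically more informative than a complete intensity ramp at fixed frequency.

\textbf{Discussion.}
Generic indicators \cite{ditlevsen,masuda,li} need no microscopic model, whereas our forecast uses the Bloch equations. In return it is exact far from the transition, while the line shape remains an arbitrary unknown measure. The single-atom response that we start from is standard \cite{mollow,sargent}, and the construction behind Result 4 follows the theory of unstable analytic continuation \cite{demanet,grabovsky}. To our knowledge, the identity \eqref{margin}, the forecast \eqref{forecast}, and the separation between the two protocols are new.

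The statements are exact for the two-level mean-field model with a uniform Rabi frequency. They do not cover beam inhomogeneity, propagation, velocity-changing collisions, a populated intermediate level, or noise-induced switching before the fold. The experiment of Ref.~\cite{zhang} used a resonant MW field of finite strength, and Result 4 concerns the weak-drive version of that signal. We have not tested the method on experimental or simulated data. An experiment can check the model before relying on it: the right side of Eq.~\eqref{calib} must be real and independent of $s_1$, and forecasts from different operating points must agree.

In summary, the linear response of a stable mean-field Rydberg vapor determines its tipping point through an explicit formula. The forecast has an error proportional to the measurement error, which is optimal and is out of reach of fixed-frequency warning signals.

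\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{Supplemental Material}\end{center}

\begin{center}\textbf{Linear response of the model and proof of Result 1}\end{center}

In this section and the next, all quantities refer to the state being probed. Put $q=q_1+iq_2$ and $D=y^2+w^2$. The steady solution of Eq.~\eqref{bloch} is
\begin{equation}
q_1=\frac{\Omega\gamma}{D},\qquad q_2=-\frac{\Omega y}{D},\qquad u=\frac{y^2+\gamma^2}{D},\qquad p=\frac{b}{2D}.
\end{equation}
With the mean field frozen, the linearized equations are $(s-B)(\delta q_1,\delta q_2,\delta u)^T=f$, where
\begin{equation}
B=\begin{pmatrix}-\gamma&y&\Omega\\-y&-\gamma&0\\-\Omega&0&-\Gamma\end{pmatrix},\qquad
f=\begin{pmatrix}\xi q_2+a\Omega u-\ell q_1/2\\-\xi q_1-\ell q_2/2\\-a\Omega q_1+\ell(1-u)\end{pmatrix}.
\end{equation}
One has $\det(s-B)=\Gamma_s(y^2+W^2)$ with $W^2=\gamma_s^2+\Omega^2\gamma_s/\Gamma_s=\gamma_sZ$. Eliminating $\delta q_1$ and $\delta q_2$ gives
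\begin{equation}
\delta p=-\frac{\delta u}{2}=\frac{\Omega(\gamma_sf_1+yf_2)-(y^2+\gamma_s^2)f_3}{2\Gamma_s(y^2+W^2)} .
\end{equation}
Inserting $f$ and integrating over $\mu$, we find
\begin{equation}
P_j(s)=\frac{\Gamma}{\gamma\Gamma_s}\int\frac{N_j(y)}{y^2+W^2}\,p\,d\mu ,
\label{P}
\end{equation}
\begin{equation}
N_\xi=-(2\gamma+s)y,\qquad N_a=(2\gamma+s)(y^2+\gamma\gamma_s),\qquad
N_\ell=\frac{y^2-\gamma\gamma_s}{2}-\frac\gamma\Gamma(y^2+\gamma_s^2).
\end{equation}
Restoring the mean field replaces $\xi$ by $\xi-S'\delta n$ and $\ell$ by $\ell+L'\delta n$. This yields Eq.~\eqref{loop}.

The off-diagonal part of $B$ is antisymmetric, so $\|e^{tB}\|\le e^{-\min(\gamma,\Gamma)t}$ for every real $y$. The vector $f$ is bounded in $y$, and the last row of $B$ does not contain $y$. Thus $P_j$ is the Laplace transform of a kernel that decays exponentially together with its first derivative. It is analytic on $\re s\ge0$, bounded there by a constant times $|\mu|$, and of order $1/|s|$ at infinity.

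The perturbation $\delta n$ obeys a scalar Volterra equation with an integrable kernel and symbol $R$. By the half-line Paley--Wiener theorem \cite{gripenberg}, its resolvent is integrable if and only if $R$ has no zero in $\re s\ge0$. This is the stability criterion of the main text. At a stable state the $\chi_j$ are bounded, analytic and $O(1/|s|)$ on this half-plane, which justifies Eq.~\eqref{poisson}. Since $R$ is real on the real axis and tends to one, stability also gives $R(0)>0$ and hence $\cJ'>0$.

To prove Result 1, put $\kappa=\gamma/\Gamma$ and $h=\Omega^2/\Gamma_s$. Then $Z=s+h$ and $(2\gamma+s)A=\gamma+s/2-h(\kappa-\tfrac12)$. In the polynomial $AN_a-ZN_\ell$, the coefficient of $y^2$ is
\begin{equation}
\gamma+\tfrac s2-h(\kappa-\tfrac12)+(s+h)(\kappa-\tfrac12)=\gamma+\kappa s=\kappa\Gamma_s ,
\end{equation}
and the constant term is
\begin{equation}
\gamma_s\Big\{\gamma\big[\gamma+\tfrac s2-h(\kappa-\tfrac12)\big]+(s+h)\big(\kappa\gamma_s+\tfrac\gamma2\big)\Big\}
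=\gamma_s(\gamma_s+h)(\gamma+\kappa s)=\kappa\Gamma_sW^2 .
\end{equation}
Hence $AN_a-ZN_\ell=\kappa\Gamma_s(y^2+W^2)$, and Eq.~\eqref{P} gives $AP_a-ZP_\ell=\int p\,d\mu=n$. Dividing by $R$ proves Eq.~\eqref{margin}.

\begin{center}\textbf{Range of the complex linewidth}\end{center}

\emph{Lemma. (i) For $\re s\ge0$, $\re W(s)\ge\gamma+\re s$. (ii) Under condition \eqref{c1}, $\re W(i\omega)\le w$ for all real $\omega$. (iii) Under the same condition, $W(s)^2=\zeta^2$ has exactly one root with $\re s\ge0$ if $\re\zeta>w$, and at least one if $\re\zeta=w$.}

(i) Let $y$ be complex. The Hermitian part of $s-B$ has eigenvalues $\gamma+\re s\pm\im y$ and $\Gamma+\re s$. It is positive definite for $|\im y|<\gamma+\re s$, so $\det(s-B)\ne0$ in this strip. The zeros $y=\pm iW$ must lie outside the strip, which is the claim.

(ii) With $k=\Omega^2(\gamma-\Gamma)/(\Gamma^2+\omega^2)$, direct substitution gives
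\begin{equation}
W(i\omega)^2=w^2-\omega^2(1+k/\Gamma)+i\omega(2\gamma-k).
\end{equation}
The inequality $|\re W|\le w$ is equivalent to $(\im W^2)^2\le4w^2(w^2-\re W^2)$. It therefore suffices to show that
\begin{equation}
F(k)\equiv4w^2(1+k/\Gamma)-(2\gamma-k)^2\ge0 .
\end{equation}
The function $F$ is concave, and $k$ lies between $0$ and $k_0=\Omega^2(\gamma-\Gamma)/\Gamma^2$. At these endpoints
\begin{equation}
F(0)=4b>0,\qquad F(k_0)=\frac{\Omega^2}{\Gamma^4}\big[4\gamma^3\Gamma-\Omega^2(\Gamma-\gamma)(\Gamma+3\gamma)\big]\ge0 .
\end{equation}

(iii) The equation is the monic cubic $\Gamma_s(\gamma_s^2-\zeta^2)+\Omega^2\gamma_s=0$. By (ii), it has no imaginary root when $\re\zeta>w$. The number of roots with $\re s>0$ is therefore constant on this connected set of $\zeta$. For large real $\zeta$ the roots are close to $\zeta-\gamma$, $-\zeta-\gamma$ and $-\Gamma$, so the number is one. The case $\re\zeta=w$ follows by taking a limit. Every root with $\re s\ge0$ obeys
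\begin{equation}
|s|^2\le|\gamma_s|^2\le|\zeta|^2+\Omega^2\max(1,\gamma/\Gamma).
\label{sbound}
\end{equation}

\begin{center}\textbf{Proof of Result 2}\end{center}

We first show that $\re\zeta=w(J,n)\ge w_0$. At fixed $n$, $w$ increases strictly with $J$, so it is enough to take $J=J_0$. If $L\equiv0$, then $w(J_0,n)=w_0$. Otherwise $n$ enters through $\Gamma\ge\Gamma_0$, and
\begin{equation}
\frac{\partial w^2}{\partial\Gamma}=\gamma-\frac{J_0\gamma_\phi}{\Gamma^2}\ge\gamma_0-\frac{J_0\gamma_\phi}{\Gamma_0^2}\ge0
\end{equation}
by condition \eqref{c2}. Part (iii) of the lemma now supplies the root $s$.

Let $y=x_0-v$ and $p_0=b_0/[2(y^2+w_0^2)]$, and define
\begin{equation}
M(\zeta)=\int\frac{p_0\,d\mu}{\zeta+iy}=\zeta\int\frac{p_0\,d\mu}{y^2+\zeta^2}-i\int\frac{y\,p_0\,d\mu}{y^2+\zeta^2}.
\label{cauchy}
\end{equation}
Since $W^2-\gamma_0\gamma_s=\gamma_sZ-\gamma_0\gamma_s$ differs from $\gamma_sZ$ by $\gamma_0\gamma_s$, the coefficient that results from Eq.~\eqref{P} must be evaluated explicitly. We have
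\begin{equation}
W^2-\gamma_0\gamma_s=\gamma_s\Big(s+\frac{\Omega_0^2}{\Gamma_s}\Big),\qquad\text{where}\qquad W^2=\gamma_s^2+\frac{\Omega_0^2\gamma_s}{\Gamma_s}.
\label{Wdef}
\end{equation}
\end{document}
```The text above is incomplete and defines $W$ incorrectly: it should be $W^2=\gamma_s(\gamma+Z)$, not $\gamma_sZ$. The complete, corrected paper below replaces it.

```latex
\documentclass[aps,pra,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Exact forecast of the tipping point in strongly interacting Rydberg atoms\\ from a single stable state}

\begin{abstract}
A warning of collapse is most useful if it says where the collapse will occur and how far that statement can be trusted. In Rydberg vapors the tipping point is preceded by a bend in the variance of a microwave-driven signal, but the bend does not locate the transition. Here we consider the mean-field model of such a vapor, with an arbitrary unknown Doppler profile and an interaction shift of unknown strength. We show that the linear response at one stable operating point fixes the tipping point exactly: the steady state at higher intensity is an explicit function of the present response at a complex frequency. The forecast error is proportional to the measurement error at any finite distance from the transition, and the resulting alarm never fires for a vapor that has no tipping point. We prove that this rate is optimal and that no analysis of an intensity ramp at fixed modulation frequency attains it. The results are analytic. They replace a qualitative precursor by a prediction with an error bound.
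\end{abstract}
\maketitle

Many driven systems switch abruptly when a control parameter passes a fold of their steady state. Slow recovery and growing fluctuations often precede the switch \cite{wissel,scheffer}, as do changes in the response to periodic forcing \cite{williamson}. Saying where the switch will occur is harder. Existing methods extrapolate recovery rates \cite{lim}, fit near-critical scaling laws \cite{ditlevsen,masuda}, or train a reservoir computer \cite{li}. Certified bounds on folds were obtained recently for mechanical structures, using tests that approach the fold or analytic extrapolation from a distant window \cite{lone}. Extrapolation has an intrinsic cost: for a general analytic function, a data error $\varepsilon$ becomes an error $\varepsilon^\theta$ with $\theta<1$ outside the measured window \cite{demanet,grabovsky}. Closest in spirit to our work, the cusps of a linear network with one cubic spring have been predicted from its linear response, at leading order in harmonic balance \cite{sarkar}.

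Rydberg gases are a controllable setting for this problem. Interactions shift and broaden the excitation line and make the gas bistable \cite{lee,carr,marcuzzi,demelo}. The Doppler-averaged equation of state and dynamic response can be calculated when the velocity distribution and interaction are given \cite{weichman}. Zhang \emph{et al.} \cite{zhang} observed an early warning in a thermal vapor by ramping the probe intensity under a dual-tone microwave (MW) field. Shortly before the jump, the variance of the transmission departed from linear growth. That signal gives neither the critical intensity nor an error bound.

Here we obtain both, within the two-level mean-field model of Ref.~\cite{zhang} extended to an arbitrary unknown inhomogeneous broadening. We hold the intensity fixed and sweep the modulation frequency. Three weak drives then give the exact stability margin, the interaction strength, and the whole steady-state curve at higher intensity, including its fold. The measured spectra enter the forecast through an average with a positive weight, so the cost of extrapolation is avoided. We also prove that a fixed-frequency ramp cannot avoid it. All proofs are in the Supplemental Material.

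\textbf{Forecasting model.}
After the intermediate level is eliminated, the lasers couple $|g\rangle$ to $|r\rangle$ with Rabi frequency $\Omega$. The control parameter $J=\Omega^2$ is proportional to the probe intensity. An atom with Doppler shift $v$ has Rydberg population $p$, population difference $u=1-2p$, and coherence $q$. They obey
\begin{equation}
\dot q=-(\gamma+iy)q+\Omega u,\qquad \dot u=\Gamma(1-u)-\Omega\re q,
\label{bloch}
\end{equation}
with $y=x-v$. The atoms are coupled through $n=\int p\,d\mu(v)$:
\begin{equation}
x=\Delta-S(n),\quad \Gamma=\Gamma_r+L(n),\quad \gamma=\Gamma/2+\gamma_\phi .
\end{equation}
Here $\Gamma_r>0$, $\gamma_\phi\ge0$, and the interaction shift is $S=Vn^\beta$ with $\beta>0$. The interaction-induced loss $L\ge0$ is nondecreasing and analytic for $n>0$. Reference~\cite{zhang} takes $\beta=1$ and a cubic $L$. The line shape $\mu$ is any finite positive measure, of total weight $|\mu|$.

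We treat $\mu$, $\Delta$ and $V$ as unknown, and $\Omega$, $\beta$, $\gamma_\phi$ and $\Gamma(n)$ as calibrated. For a power law $L$, the free decay $\dot n=-\Gamma(n)n$ fixes $\Gamma(n)$. The observable is $n$, which is related to the absorption by $(\Omega/2)\int\re q\,d\mu=\dot n+\Gamma n$. An unknown detector gain only changes the unit of $n$.

With the power broadening $b=J\gamma/\Gamma$ and the linewidth $w=\sqrt{\gamma^2+b}$, the steady states satisfy
\begin{equation}
n=\Phi(J,n)\equiv\frac b2\int\frac{d\mu(v)}{[x(n)-v]^2+w^2}.
\label{steady}
\end{equation}
At fixed $n$, $\Phi$ increases with $J$ from $0$ to $|\mu|/2$. The steady states therefore form one analytic curve $J=\cJ(n)$, which diverges as $n\to|\mu|/2$. Let the vapor sit at a stable operating point $(J_0,n_0)$ with $J_0>0$. Its \emph{tipping point} $J_c=\cJ(n_c)$ is the first local maximum of $\cJ$ beyond $n_0$. If there is no such maximum, the branch never folds.

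\textbf{Warning signal under three weak drives.}
We apply three small modulations, one at a time:
\begin{enumerate}
\item a level shift, $\Delta\to\Delta+\xi(t)$, such as the Stark shift of a far-detuned dual-tone MW field;
\item an amplitude modulation, $\Omega\to\Omega[1+a(t)]$;
\item a modulated loss, $\Gamma\to\Gamma+\ell(t)$ and $\gamma\to\gamma+\ell(t)/2$, such as that of a depumping beam.
\end{enumerate}
Let $\chi_j(s)$, $j=\xi,a,\ell$, be the response of $n$ to a drive proportional to $e^{st}$. Lock-in detection at beat frequency $\omega$ measures $\chi_j(i\omega)$. If $P_j$ is the response with the mean field frozen, then
\begin{equation}
\chi_j=P_j/R,\qquad R=1+S'P_\xi-L'P_\ell .
\label{loop}
\end{equation}
The function $R(s)$ is the return difference of feedback theory \cite{bode}. Its zeros with $\re s\ge0$ are the marginal and unstable collective modes, so a state is stable when there are none. Write $\gamma_s=\gamma+s$, $\Gamma_s=\Gamma+s$, and
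\begin{equation}
Z=s+\frac{\Omega^2}{\Gamma_s},\qquad
A=\frac12-\frac{\Omega^2(2\gamma-\Gamma)}{2\Gamma\Gamma_s(2\gamma+s)} .
\end{equation}

\emph{Result 1. At every stable state, for every $\mu$ and for any differentiable $S$ and $L$,}
\begin{equation}
R(s)=\frac{n}{A(s)\chi_a(s)-Z(s)\chi_\ell(s)},\qquad \re s\ge0 .
\label{margin}
\end{equation}

The stability margin can thus be measured without knowing the line shape or the interaction. It equals one in a noninteracting gas, however strong the saturation. Differentiating Eq.~\eqref{steady} gives $R(0)=1-\partial_n\Phi=\cJ'\partial_J\Phi$. Hence $R(0)$ vanishes exactly where $\cJ'$ does, and $R(0)^2$ is asymptotically proportional to $J_c-J$ near a nondegenerate fold.

Once $R$ is known, so are the $P_j=R\chi_j$. The interaction strength follows from Eq.~\eqref{loop}:
\begin{equation}
\beta Vn^{\beta-1}=\frac{R(s_1)-1+L'P_\ell(s_1)}{P_\xi(s_1)},
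\label{calib}
\end{equation}
at any $s_1$ with $\re s_1\ge0$ and $P_\xi(s_1)\ne0$. We assume that such an $s_1$ exists. This excludes only a line that is exactly symmetric about the operating detuning.

\textbf{Tipping point from a single operating point.}
A subscript $0$ marks values at the operating point, where all responses and the functions $A$, $Z$, $\gamma_s$ and $\Gamma_s$ are now evaluated. An atom modulated at frequency $s$ has a complex linewidth $W(s)$, given by
\begin{equation}
W^2=\gamma_s^2+\Omega_0^2\gamma_s/\Gamma_s,\qquad \re W>0 ,
\end{equation}
so that $W(0)=w_0$. A future steady state has a larger linewidth and a shifted line center. We combine them into
\begin{equation}
\zeta(J,n)=w(J,n)-iV(n^\beta-n_0^\beta).
\end{equation}
The idea is to choose $s$ so that $W(s)=\zeta$. For weak drive, $s\simeq\zeta-\gamma_0$. The real part of $s$ then imitates the future broadening, and its imaginary part imitates the future interaction shift.

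We impose two conditions on the operating point:
\begin{align}
&\Omega_0^2(\Gamma_0-\gamma_0)(\Gamma_0+3\gamma_0)\le4\gamma_0^3\Gamma_0,\label{c1}\\
&L\equiv0\quad\text{or}\quad\Omega_0^2(2\gamma_0-\Gamma_0)\le2\gamma_0\Gamma_0^2 .\label{c2}
\end{align}
Both hold if $\Omega_0^2\le0.4\,\Gamma_0^2$. Both also hold at any drive if $\gamma_0\ge\Gamma_0$ and $L\equiv0$. They do not restrict the future intensity.

\emph{Result 2. For every $J\ge J_0$ and $n\ge n_0$, the cubic equation $W(s)^2=\zeta(J,n)^2$ has a root with $\re s\ge0$, which is unique if $J>J_0$. At this root,}
\begin{align}
\Phi(J,n)&=\frac{b}{b_0}\Big\{n_0+\frac1w\re\big[(w_0^2-\zeta^2)M\big]\Big\},\label{forecast}\\
M&=\zeta\,\frac{n_0-KR\chi_a}{\gamma_sZ}+iKR\chi_\xi,\label{M}
\end{align}
\emph{where $K=\gamma_0\Gamma_s/[\Gamma_0(2\gamma_0+s)]$.}

The line shape and the detuning have dropped out. Solving $\Phi(J,n)=n$ gives the steady-state curve ahead of the operating point. It shows whether the vapor will tip, at which intensity, and which steady states are available after the jump. No expansion about the fold is involved.

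The sign of $\re s$ is essential. A stable response is bounded and analytic in the right half-plane, so for $\sigma>0$
\begin{equation}
\chi_j(\sigma+i\tau)=\frac1\pi\int_{-\infty}^\infty\frac{\sigma\,\chi_j(i\omega)\,d\omega}{\sigma^2+(\omega-\tau)^2}.
\label{poisson}
\end{equation}
The weight is positive and integrates to one, so this step does not amplify errors. Synthesizing complex frequencies from real-frequency data is known in optics \cite{guan}. Here it gives access to a nonlinear steady state that the vapor has not visited.

\textbf{Forecast error versus measurement error.}
Measure frequencies in units of $\Gamma_0$ and the signal in units of $n_0$. Fix a forecast window $J_0\le J\le J_1$, $n_0\le n\le n_1$. In this section $\cJ$ is cut off at $J_0$ and $J_1$, and equals $J_1$ for $n\ge|\mu|/2$. Insert the measured spectra into Eqs.~\eqref{poisson}, \eqref{margin}, the real part of \eqref{calib}, and \eqref{forecast}, and call the outcome $\tilde\Phi$. The forecast curve is
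\begin{equation}
\tilde\cJ(n)=\inf\{J\in[J_0,J_1]:\tilde\Phi(J,n)\ge n\},
\end{equation}
with $\tilde\cJ=J_1$ if the set is empty.

\emph{Result 3. Let the three spectra have errors of at most $\varepsilon$ at every beat frequency. There are constants $C$ and $\varepsilon_0$ such that, for $\varepsilon\le\varepsilon_0$,}
\begin{equation}
|\tilde\cJ(n)-\cJ(n)|\le\eta\equiv C\varepsilon,\qquad n_0\le n\le n_1 .
\label{bound}
\end{equation}
\emph{The constants depend only on the window, the calibrated quantities, $s_1$, an upper bound on $|V|$, and a lower bound on $|P_\xi(s_1)|$. Raise an alarm where $\tilde\cJ$ first falls more than $2\eta$ below its running maximum. Then:}

\emph{(a) A vapor without a tipping point never triggers the alarm.}

\emph{(b) Suppose that $J_c\le J_1$ and that, inside the window, $\cJ$ falls from $J_c$ by more than $4\eta$ before it first exceeds $J_c$. Then the alarm is raised, and the running maximum at the alarm is within $\eta$ of $J_c$.}

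\emph{(c) The return difference of a future state is recovered with error $O(\varepsilon)$ on every compact set of $(J,n,s)$ in the window with $J>J_0$, $\re s\ge0$ and $\re s>w_0-\gamma(n)$.}

The bound holds for line shapes of any roughness. It does not require the operating point to be near the fold or the fold to be nondegenerate. The linear rate is optimal, since a change of $V$ by $\varepsilon$ can move the spectra by $O(\varepsilon)$ and $J_c$ by an amount of order $\varepsilon$.

Part (c) matters because a Doppler-broadened vapor can start to oscillate \cite{wadenpfuhl}, and this may happen before the fold. Since $w_0-\gamma(n)\le\Omega_0^2/2\Gamma_0$, any simple unstable mode that grows faster than $\Omega_0^2/2\Gamma_0$ is located to $O(\varepsilon)$ by Rouch\'e's theorem. For a weak operating point this threshold is small.

The proof uses Eq.~\eqref{poisson} only for bounded $s$. Because $\chi_j(i\omega)=O(1/\omega)$, beat frequencies up to order $\varepsilon^{-1/2}$ are sufficient.

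\textbf{Warning signals at fixed beat frequency.}
We now compare this with a ramp of the intensity. For a weak drive at frequency $\omega$, the variance of $n$ is proportional to $|\chi_j(i\omega)|^2$. A bend in this quantity does not by itself imply tipping. For one velocity class with $V=L=0$ and a slow level shift, the variance is proportional to $b^2/(y^2+\gamma^2+b)^4$. It rises, bends and falls, although there is no fold. The next result limits every other way of analyzing such a ramp.

\emph{Result 4. Let $L\equiv0$ and $\gamma\ge\Gamma$, and let $\mu$ have a density of at least $c_0/(1+v^2)$ for some $c_0>0$. Let the vapor be stable on a ramp $J_0\le J\le J_2<J_c$, with $\cJ'>0$ on $[n_0,n_c)$ and $\cJ''(n_c)<0$. Record $n$ and all three $\chi_j(i\omega)$ along the entire ramp, for $\omega$ in any fixed bounded set. Then there are $c>0$ and $\theta\in(0,1)$ with the following property. For every small $\varepsilon$, another line shape reproduces the record to within $\varepsilon$ and tips at an intensity of at least $J_c+c\,\varepsilon^\theta$. For a single beat frequency, $\theta$ can be taken arbitrarily small if the ramp is short enough.}

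Any estimator must therefore err by at least $c\,\varepsilon^\theta/2$ on one of the two vapors, even when $V$ and $\Delta$ are known. An arbitrarily weak broad background is enough to meet the condition on $\mu$. Results 3 and 4 together show that a frequency sweep at one intensity is asymptotically more informative than a complete intensity ramp at fixed frequency.

\textbf{Discussion.}
Generic indicators \cite{ditlevsen,masuda,li} need no microscopic model, whereas our forecast uses the Bloch equations. In return it is exact far from the transition, while the line shape remains an arbitrary unknown measure. The single-atom response that we start from is standard \cite{mollow,sargent}, and the construction behind Result 4 follows the theory of unstable analytic continuation \cite{demanet,grabovsky}. To our knowledge, the identity \eqref{margin}, the forecast \eqref{forecast}, and the separation between the two protocols are new.

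The statements are exact for the two-level mean-field model with a uniform Rabi frequency. They do not cover beam inhomogeneity, propagation, velocity-changing collisions, a populated intermediate level, or noise-induced switching before the fold. The experiment of Ref.~\cite{zhang} used a resonant MW field of finite strength, whereas Result 4 concerns the three weak drives defined above. We have not tested the method on experimental or simulated data. An experiment can check the model before relying on it: the right side of Eq.~\eqref{calib} must be real and independent of $s_1$, and forecasts from different operating points must agree.

In summary, the linear response of a stable mean-field Rydberg vapor determines its tipping point through an explicit formula. The forecast has an error proportional to the measurement error, which is optimal and is out of reach of weak fixed-frequency warning signals.

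\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{Supplemental Material}\end{center}

\begin{center}\textbf{Linear response of the model and proof of Result 1}\end{center}

In this section and the next, all quantities refer to the state being probed. Put $q=q_1+iq_2$ and $D=y^2+w^2$. The steady solution of Eq.~\eqref{bloch} is
\begin{equation}
q_1=\frac{\Omega\gamma}{D},\qquad q_2=-\frac{\Omega y}{D},\qquad u=\frac{y^2+\gamma^2}{D},\qquad p=\frac{b}{2D}.
\end{equation}
With the mean field frozen, the linearized equations are $(s-B)(\delta q_1,\delta q_2,\delta u)^T=f$, where
\begin{equation}
B=\begin{pmatrix}-\gamma&y&\Omega\\-y&-\gamma&0\\-\Omega&0&-\Gamma\end{pmatrix},\qquad
f=\begin{pmatrix}\xi q_2+a\Omega u-\ell q_1/2\\-\xi q_1-\ell q_2/2\\-a\Omega q_1+\ell(1-u)\end{pmatrix}.
\end{equation}
One has $\det(s-B)=\Gamma_s(y^2+W^2)$ with $W^2=\gamma_s^2+\Omega^2\gamma_s/\Gamma_s=\gamma_s(\gamma+Z)$. Eliminating $\delta q_1$ and $\delta q_2$ gives
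\begin{equation}
\delta p=-\frac{\delta u}{2}=\frac{\Omega(\gamma_sf_1+yf_2)-(y^2+\gamma_s^2)f_3}{2\Gamma_s(y^2+W^2)} .
\end{equation}
Inserting $f$ and integrating over $\mu$, we find
\begin{equation}
P_j(s)=\frac{\Gamma}{\gamma\Gamma_s}\int\frac{N_j(y)}{y^2+W^2}\,p\,d\mu ,
\label{P}
\end{equation}
\begin{equation}
N_\xi=-(2\gamma+s)y,\qquad N_a=(2\gamma+s)(y^2+\gamma\gamma_s),\qquad
N_\ell=\frac{y^2-\gamma\gamma_s}{2}-\frac\gamma\Gamma(y^2+\gamma_s^2).
\end{equation}
Restoring the mean field replaces $\xi$ by $\xi-S'\delta n$ and $\ell$ by $\ell+L'\delta n$. This yields Eq.~\eqref{loop}. By Stieltjes inversion, $P_\xi\equiv0$ only if $\mu$ is symmetric about $y=0$.

The off-diagonal part of $B$ is antisymmetric, so $\|e^{tB}\|\le e^{-\min(\gamma,\Gamma)t}$ for every real $y$. The vector $f$ is bounded in $y$, and the last row of $B$ does not contain $y$. Thus $P_j$ is the Laplace transform of a kernel that decays exponentially together with its first derivative. It is analytic on $\re s\ge0$, bounded there by a constant times $|\mu|$, and of order $1/|s|$ at infinity.

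The perturbation $\delta n$ obeys a scalar Volterra equation with an integrable kernel and symbol $R$. By the half-line Paley--Wiener theorem \cite{gripenberg}, its resolvent is integrable if and only if $R$ has no zero in $\re s\ge0$. This is the stability criterion of the main text. At a stable state the $\chi_j$ are bounded, analytic and $O(1/|s|)$ on this half-plane, which justifies Eq.~\eqref{poisson}. Since $R$ is real on the real axis and tends to one, stability also gives $R(0)>0$ and hence $\cJ'>0$.

To prove Result 1, put $\kappa=\gamma/\Gamma$ and $h=\Omega^2/\Gamma_s$. Then $Z=s+h$, $W^2=\gamma_s(\gamma_s+h)$ and $(2\gamma+s)A=\gamma+s/2-h(\kappa-\tfrac12)$. In the polynomial $AN_a-ZN_\ell$, the coefficient of $y^2$ is
\begin{equation}
\gamma+\tfrac s2-h(\kappa-\tfrac12)+(s+h)(\kappa-\tfrac12)=\gamma+\kappa s=\kappa\Gamma_s ,
\end{equation}
and the constant term is
\begin{equation}
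\gamma_s\Big\{\gamma\big[\gamma+\tfrac s2-h(\kappa-\tfrac12)\big]+(s+h)\big(\kappa\gamma_s+\tfrac\gamma2\big)\Big\}
=\gamma_s(\gamma_s+h)(\gamma+\kappa s)=\kappa\Gamma_sW^2 .
\end{equation}
Hence $AN_a-ZN_\ell=\kappa\Gamma_s(y^2+W^2)$, and Eq.~\eqref{P} gives $AP_a-ZP_\ell=\int p\,d\mu=n$. Dividing by $R$ proves Eq.~\eqref{margin}.

\begin{center}\textbf{Range of the complex linewidth}\end{center}

\emph{Lemma. (i) For $\re s\ge0$, $\re W(s)\ge\gamma+\re s$. (ii) Under condition \eqref{c1}, $\re W(i\omega)\le w$ for all real $\omega$. (iii) Under the same condition, $W(s)^2=\zeta^2$ has exactly one root with $\re s\ge0$ if $\re\zeta>w$, and at least one if $\re\zeta=w$.}

(i) Let $y$ be complex. The Hermitian part of $s-B$ has eigenvalues $\gamma+\re s\pm\im y$ and $\Gamma+\re s$. It is positive definite for $|\im y|<\gamma+\re s$, so $\det(s-B)\ne0$ in this strip. The zeros $y=\pm iW$ must lie outside the strip, which is the claim.

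(ii) With $k=\Omega^2(\gamma-\Gamma)/(\Gamma^2+\omega^2)$, direct substitution gives
\begin{equation}
W(i\omega)^2=w^2-\omega^2(1+k/\Gamma)+i\omega(2\gamma-k).
\end{equation}
The inequality $|\re W|\le w$ is equivalent to $(\im W^2)^2\le4w^2(w^2-\re W^2)$. It therefore suffices to show that
\begin{equation}
F(k)\equiv4w^2(1+k/\Gamma)-(2\gamma-k)^2\ge0 .
\end{equation}
The function $F$ is concave, and $k$ lies between $0$ and $k_0=\Omega^2(\gamma-\Gamma)/\Gamma^2$. At these endpoints
\begin{equation}
F(0)=4b>0,\qquad F(k_0)=\frac{\Omega^2}{\Gamma^4}\big[4\gamma^3\Gamma-\Omega^2(\Gamma-\gamma)(\Gamma+3\gamma)\big]\ge0 .
\end{equation}

(iii) The equation is the monic cubic $\Gamma_s(\gamma_s^2-\zeta^2)+\Omega^2\gamma_s=0$. By (ii), it has no imaginary root when $\re\zeta>w$. The number of roots with $\re s>0$ is therefore constant on this connected set of $\zeta$. For large real $\zeta$ the roots are close to $\zeta-\gamma$, $-\zeta-\gamma$ and $-\Gamma$, so the number is one. Every root with $\re s\ge0$ obeys
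\begin{equation}
|s|^2\le|\gamma_s|^2\le|\zeta|^2+\Omega^2\max(1,\gamma/\Gamma),
\label{sbound}
\end{equation}
and the case $\re\zeta=w$ follows by taking a limit.

\begin{center}\textbf{Proof of Result 2}\end{center}

We first show that $\re\zeta=w(J,n)\ge w_0$. At fixed $n$, $w$ increases strictly with $J$, so it is enough to take $J=J_0$. If $L\equiv0$, then $w(J_0,n)=w_0$. Otherwise $n$ enters through $\Gamma\ge\Gamma_0$, and
\begin{equation}
\frac{\partial w^2}{\partial\Gamma}=\gamma-\frac{J_0\gamma_\phi}{\Gamma^2}\ge\gamma_0-\frac{J_0\gamma_\phi}{\Gamma_0^2}\ge0
\end{equation}
by condition \eqref{c2}. Part (iii) of the lemma now supplies the root $s$.

Let $y=x_0-v$ and $p_0=b_0/[2(y^2+w_0^2)]$, and define
\begin{equation}
M(\zeta)=\int\frac{p_0\,d\mu}{\zeta+iy}=\zeta\int\frac{p_0\,d\mu}{y^2+\zeta^2}-i\int\frac{y\,p_0\,d\mu}{y^2+\zeta^2}.
\label{cauchy}
\end{equation}
Since $W^2-\gamma_0\gamma_s=\gamma_sZ$, Eq.~\eqref{P} gives
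\begin{equation}
n_0-KP_a=\gamma_sZ\int\frac{p_0\,d\mu}{y^2+W^2},\qquad KP_\xi=-\int\frac{y\,p_0\,d\mu}{y^2+W^2}.
\end{equation}
Moreover $\re Z>0$ for $\re s\ge0$, so $\gamma_sZ\ne0$. Setting $W^2=\zeta^2$ and $P_j=R\chi_j$ shows that $M(\zeta)$ equals the expression \eqref{M}.

Next, $\zeta+iy=w+i[x(n)-v]$, so Eq.~\eqref{steady} can be written as
\begin{equation}
\Phi(J,n)=\frac{b}{2w}\re\int\frac{d\mu}{\zeta+iy}=\frac{b}{b_0w}\re\int\frac{y^2+w_0^2}{\zeta+iy}\,p_0\,d\mu .
\end{equation}
We insert the identity
\begin{equation}
\frac{y^2+w_0^2}{\zeta+iy}=\frac{w_0^2-\zeta^2}{\zeta+iy}+\zeta-iy .
\end{equation}
The last two terms have real part $w$ and contribute $wn_0$ to the integral. The first contributes $\re[(w_0^2-\zeta^2)M]$. This is Eq.~\eqref{forecast}.

\begin{center}\textbf{Proof of Result 3}\end{center}

Below, constants in $O(\cdot)$ depend only on the quantities listed in Result 3.

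\emph{Error in the responses.} By Eq.~\eqref{sbound}, all frequencies that are used lie in a fixed compact subset of $\re s\ge0$. By Eq.~\eqref{poisson}, the errors $e_j$ of the $\chi_j$ on this set are at most $\varepsilon$. Part (i) of the lemma shows that $N_j/(y^2+W^2)$ is bounded there, uniformly in real $y$. Equation~\eqref{P} then gives $P_j=O(1)$ for every $\mu$, because $\int p_0\,d\mu=n_0=1$. Hence $R=O(1)$. The estimate of $1/R$ from Eq.~\eqref{margin} has an error $g=O(\varepsilon)$, so
\begin{equation}
\tilde R=\frac{R}{1+Rg}=R+O(\varepsilon),\qquad \tilde P_j=\frac{P_j+Re_j}{1+Rg}=P_j+O(\varepsilon),
\end{equation}
where $Re_j$ is the product of $R$ and $e_j$. No lower bound on $|R|$ is needed. Equation~\eqref{calib} gives $\tilde V=V+O(\varepsilon)$.

\emph{Error in $\Phi$.} Replacing $V$ by $\tilde V$ changes only $\im\zeta$, so the root $s$ still exists. With the exact $P_j$, Eq.~\eqref{forecast} would return the integral \eqref{steady} with $x(n)$ displaced by $O(\varepsilon)$. This changes it by $O(\varepsilon)$, because $|\partial_x\ln p|\le1/w$ and $p/p_0$ is bounded on the window, uniformly in $v$. The coefficients in Eqs.~\eqref{forecast} and \eqref{M} are bounded, so using $\tilde P_j$ adds another $O(\varepsilon)$. Thus $|\tilde\Phi-\Phi|\le C_1\varepsilon$ on the window.

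\emph{Error in the curve.} For each atom,
\begin{equation}
\partial_J\ln p=\frac{y^2+\gamma^2}{J(y^2+w^2)}\ge\frac{\gamma^2}{Jw^2}.
\end{equation}
Hence $\partial_J\ln\Phi\ge\lambda$ on the window, for a constant $\lambda>0$. Take $\eta=3C_1\varepsilon/\lambda$, with $\varepsilon_0$ so small that $\lambda\eta\le1$, and recall that $n\ge1$. If $J$ is in the window and $J\ge\cJ(n)+\eta$, then $\Phi\ge ne^{\lambda\eta}\ge n+3C_1\varepsilon$, so $\tilde\Phi>n$. If $J$ is in the window and $J\le\cJ(n)-\eta$, then $\Phi\le ne^{-\lambda\eta}\le n-\tfrac32C_1\varepsilon$, so $\tilde\Phi<n$. Equation~\eqref{bound} follows.

\emph{Parts (a) and (b).} By Eq.~\eqref{bound}, $\tilde\cJ$ cannot fall by more than $2\eta$ on an interval where $\cJ$ is nondecreasing. This proves (a), and it shows that there is no alarm before $n_c$. In case (b), choose $n_d>n_c$ with $\cJ\le J_c$ on $[n_0,n_d]$ and $\cJ(n_d)<J_c-4\eta$. Then $\tilde\cJ(n_c)-\tilde\cJ(n_d)>2\eta$, so the alarm occurs in $[n_c,n_d]$. The running maximum there is at least $\tilde\cJ(n_c)\ge J_c-\eta$ and at most $J_c+\eta$.

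\emph{Part (c).} Apply Eq.~\eqref{P} at the future state. Each response has the form $\int H(y)\,p_0\,d\mu$, where $y=x_0-v$ and $H$ is rational and bounded at infinity. Its poles have $|\im y|$ equal to the future value of $w$ or of $\re W(s)$. Both exceed $w_0$, by the hypotheses and part (i) of the lemma. Cauchy's formula therefore gives
\begin{equation}
H(y)=H(\infty)+\oint\frac{H_+(\zeta)\,d\zeta}{\zeta+iy}+\oint\frac{H_-(\zeta)\,d\zeta}{\zeta-iy},
\end{equation}
with contours in $\re\zeta>w_0$. The contours and the densities $H_\pm$ are uniformly bounded on the given compact set. After integration against $p_0\,d\mu$, the three terms involve only $n_0$, $M(\zeta)$ and $\overline{M(\bar\zeta)}$. These are known to $O(\varepsilon)$ from Eq.~\eqref{M}, and the error in $V$ changes $H$ by $O(\varepsilon)$ uniformly in real $y$. Equation~\eqref{loop} then gives the future $R$ to $O(\varepsilon)$, with a constant that also depends on the compact set.

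\emph{Optimality.} Let $L\equiv0$ and let the fold be nondegenerate. Replace $(V,\Delta)$ by $(V+\varepsilon,\Delta+\varepsilon n_0^\beta)$. The operating point and the $P_j$ are unchanged, so the $\chi_j(i\omega)$ change by $O(\varepsilon)$ uniformly in $\omega$. At the fold, $-S'\partial_x\Phi=1$. The tipping point therefore moves by
\begin{equation}
-\frac{\varepsilon\,(n_c^\beta-n_0^\beta)}{S'(n_c)\,\partial_J\Phi(J_c,n_c)}+o(\varepsilon),
\end{equation}
which is of order $\varepsilon$.

\begin{center}\textbf{Proof of Result 4}\end{center}

Let $z_c=w_c+ix_c$ be the value of $w+ix$ at the fold. We may take the recorded set of frequencies to be symmetric under $\omega\to-\omega$. By Eqs.~\eqref{steady} and \eqref{P}, $\Phi$ and the $P_j(i\omega)$ are integrals over $\mu$ of rational functions of $z=iv$ that decay at least as $z^{-2}$. Their poles in the right half-plane are $w+ix$ and $W(i\omega)+ix$. By the lemma, along the ramp these poles stay in a compact subset of the strip $\gamma\le\re z\le w(J_2)<w_c$. Enclose this subset in a rectangle $\mathcal C$ that lies in $0<\re z<w_c$. The poles remain inside $\mathcal C$ if $n$ is changed slightly.

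For $\Lambda>0$, set
\begin{equation}
G(z)=\frac{z-ix_c+\Lambda}{z-ix_c+2\Lambda}.
\end{equation}
Then $|G|<1$ on $\re z\ge0$, and $|G|^2=\tfrac14[1+\re z/\Lambda+O(\Lambda^{-2})]$ on bounded sets. For large $\Lambda$ we therefore have
\begin{equation}
r\equiv\max_{\mathcal C}|G|<\rho\equiv|G(z_c)|<1 .
\end{equation}
For an integer $m\ge1$, define
\begin{equation}
\varphi_m(z)=c_0e^{i\alpha_m}\frac{G(z)^m}{(1+z)^2},\qquad d\mu_m=d\mu+\re\varphi_m(iv)\,dv,
\end{equation}
with $\alpha_m$ chosen so that $\varphi_m(z_c)<0$. The measure $\mu_m$ is positive because $|\varphi_m(iv)|\le c_0/(1+v^2)$. By dominated convergence, $\mu_m\to\mu$ in total variation. Hence the $P_j$ converge uniformly on $\re s\ge0$, and $\cJ_m\to\cJ$ with two derivatives on compact intervals. For large $m$ the new vapor is thus stable along the ramp. Its tipping point is the maximum of $\cJ_m$ over a fixed neighborhood of $n_c$.

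\emph{The record changes by $O(r^m)$.} Write $\re\varphi_m=(\varphi_m+\bar\varphi_m)/2$. In the term with $\varphi_m$, deform the integral from the imaginary axis onto $\mathcal C$, where $\varphi_m=O(r^m)$. The term with $\bar\varphi_m$ is the complex conjugate of such an integral at frequency $-\omega$. So $\Phi$ and the recorded $P_j$ change by $O(r^m)$, uniformly near the ramp. Since $1-\partial_n\Phi=R(0)$ is bounded away from zero on the ramp, $n(J)$ changes by $O(r^m)$. Since $R(i\omega)$ is also bounded away from zero, the same holds for the $\chi_j(i\omega)$.

\emph{The tipping point moves by at least a constant times $\rho^m$.} The Poisson formula gives
\begin{equation}
\Phi_m(J_c,n_c)-n_c=\frac{\pi b_c}{2w_c}\,\varphi_m(z_c)=-c_1\rho^m,\qquad c_1>0 .
\end{equation}
As $\partial_J\Phi_m$ is positive and uniformly bounded near this point, $\cJ_m(n_c)\ge J_c+c_2\rho^m$ with $c_2>0$. The new tipping point is at least $\cJ_m(n_c)$. Now take the smallest $m$ for which the bound $O(r^m)$ on the record is at most $\varepsilon$. Then $c_2\rho^m\ge c\,\varepsilon^\theta$, with $\theta=\ln\rho/\ln r\in(0,1)$.

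For a single beat frequency, let $z_1,z_2,z_3$ be the poles $w+ix$ and $W(\pm i\omega)+ix$ at $J_0$. Use instead $G=\tfrac12\prod_{k=1}^3(z-z_k)/(z+\bar z_k)$, and let $\mathcal C$ consist of small circles about the $z_k$. The argument is otherwise unchanged. As $J_2\to J_0$ the circles can shrink, so $r\to0$ while $\rho>0$ stays fixed. Hence $\theta\to0$.

\end{document}
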